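\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Tor{\mathsf{T}_d}
\def\e{{\mathbf{\,e}}}
\def\va{\mathbf a}
\def\vb{\mathbf b}
\def\vn{\mathbf n}
\def\vx{\mathbf x}
\def\vy{\mathbf y}
\def\bxi{\bm{\xi}}
\def\bgamma{\bm{\gamma}}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\cP{\mathcal P}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\fl#1{\left\lfloor#1\right\rfloor}
\def\rf#1{\left\lceil#1\right\rceil}

\begin{document}

\title[Optimal restricted mean value theorems]{Optimal restricted mean value theorems for measures with Fourier decay}
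\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a measure on the $d$-dimensional torus whose Fourier coefficients are $O(|\bxi|^{-\sigma})$. Chen and Shparlinski proved that Weyl sums of degree $d$ have square root cancellation in $L^2(\mu)$ if $\sigma\ge 1/d$. Put $\kappa=\sum_{j=1}^d\min\{j,\sigma\}$. We bound the $p$th moment of a Weyl sum of length $N$ with bounded weights by $N^{p/2+o(1)}+N^{p-\kappa+o(1)}$, which is best possible. We prove this for all real $p$ when $\sigma\ge\min\{d/2,d/3+1\}$, and for all even $p$ when $\sigma$ is arbitrary.

For every real $p\le 2d-2$ we also decide when square root cancellation holds with no loss at all. It holds for all such measures if and only if $\sigma\ge\rf{p/2}/d$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $d\ge2$, let $\Tor=(\R/\Z)^d$ and write $\e(z)=\exp(2\pi iz)$. A sequence of complex weights $\va=(a_n)_{n\ge 1}$ defines the \emph{Weyl sums}
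$$
S_{\va,d}(\vx;N)=\sum_{n=1}^Na_n\e(x_1n+\ldots+x_dn^d),\qquad \vx\in\Tor .
$$
We write $S_d(\vx;N)$ when all weights are equal to $1$, and we put $s(q)=q(q+1)/2$. The moments of these sums with respect to the Lebesgue measure are given by the \emph{Vinogradov mean value theorem} of Bourgain, Demeter and Guth~\cite{BDG} and Wooley~\cite{Wool}:
\begin{equation}\label{eq:VMVT}
\int_{\Tor}|S_d(\vx;N)|^{p}\,d\vx\le N^{p/2+o(1)}+N^{p-s(d)+o(1)} .
\end{equation}
This paper is about the analogue of~\eqref{eq:VMVT} for a finite positive Borel measure $\mu$ on $\Tor$, possibly singular, about which we know only that
\begin{equation}\label{eq:decay}
\widehat\mu(\bxi)=\int_{\Tor}\e(-\vx\cdot\bxi)\,d\mu(\vx)\ll(1+|\bxi|)^{-\sigma},\qquad \bxi\in\Z^d,
\end{equation}
for some $\sigma>0$.

\subsection{Previous results and questions}

The problem is due to Chen and Shparlinski. For weights $a_n=n^{o(1)}$ they prove in~\cite[Theorem~2.1]{ChSh} that
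\begin{equation}\label{eq:CS}
\int_{\Tor}|S_{\va,d}(\vx;N)|^2\,d\mu(\vx)\le N^{1+o(1)}\qquad\text{if }\sigma\ge1/d,
\end{equation}
and they ask whether $\sigma>0$ is enough. In~\cite[Theorem~2.2]{ChSh} they also estimate the moment of order $2s(d)$. When $\sigma<d$, interpolation between these two results does not give square root cancellation for any $p>2$.

Demeter and Langowski~\cite{DeLa} study the value $\sigma=(d-1)/2$, which is the rate of decay for curved hypersurfaces. They relate the even moments to mean values over small cubes, for which they conjecture a bound with the critical exponent $p=\rf{3d^2/4}-1$. They prove it for $d=2,3$ and obtain related bounds for $d=4,5$. Brandes, Chen and Shparlinski~\cite{BCS} give further estimates on cubes and extend the conjecture to a one-parameter family. The exponent~\eqref{eq:kappa} below appears in their work in a different notation. There has since been much progress on mean values over boxes of other shapes, see~\cite{FFGH,JeOh}. Estimates on boxes do not transfer directly to measures satisfying~\eqref{eq:decay} unless $p$ is even, since the transfer expands $|S_{\va,d}|^p$ as a trigonometric polynomial.

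Three questions thus arise from~\eqref{eq:CS}. How far can the exponent $2$ be increased for a given $\sigma$? What happens between the even exponents? Can the factor $N^{o(1)}$ be removed? For the Lebesgue measure, $d=2$ and $p<6$, this factor has recently been removed in~\cite{DFGGL}. We find that under~\eqref{eq:decay} the answer to the last question jumps at the even integers.

\subsection{Notation and conventions}

The constants implied by $O$, $\ll$, $\gg$ and $\asymp$ may depend on $d$, $\sigma$, the order of the moment, the constant in~\eqref{eq:decay} and any parameter which is said to be fixed. They do not depend on $N$ or on the weights. We write $U\le VN^{o(1)}$ if $U\ll VN^{\varepsilon}$ for every fixed $\varepsilon>0$.

We put $|\bxi|=\max_j|\xi_j|$ and $\bgamma(n)=(n,\ldots,n^d)$. For a finitely supported sequence $\va$ we abbreviate
$$
S_\va(\vx)=\sum_na_n\e(\vx\cdot\bgamma(n)),\qquad \|\va\|_2^2=\sum_n|a_n|^2 .
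$$
Integrals are over $\Tor$, and with respect to the Lebesgue measure, unless indicated otherwise. A dyadic number is one of $1,2,4,\ldots$.

\section{Main results}

\subsection{The critical exponent}

Define
\begin{equation}\label{eq:kappa}
\kappa=\kappa_d(\sigma)=\sum_{j=1}^d\min\{j,\sigma\}.
\end{equation}
Thus $\kappa=d\sigma$ for $\sigma\le1$, and $\kappa=s(d)$ for $\sigma\ge d$.

\begin{theorem}\label{thm:main}
Let $\mu$ satisfy~\eqref{eq:decay}. The bound
\begin{equation}\label{eq:main}
\int_{\Tor}|S_{\va,d}(\vx;N)|^p\,d\mu(\vx)\le\left(1+N^{p/2-\kappa}\right)N^{o(1)}\Big(\sum_{n=1}^N|a_n|^2\Big)^{p/2}
\end{equation}
holds for all complex weights in each of the following cases:
\begin{itemize}
\item[(i)] $\sigma\ge\min\{d/2,\,d/3+1\}$, and $p>0$ is any real number;
\item[(ii)] $\sigma>0$ is arbitrary, and $p>0$ lies outside the open interval $(2\fl\kappa,2\rf\kappa)$.
\end{itemize}
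\end{theorem}

Case~(ii) covers all even $p$, and all real $p$ if $\kappa$ is an integer. Taking $p=2$ we recover~\eqref{eq:CS}, and taking $p=2s(d)$ we recover~\cite[Theorem~2.2]{ChSh}. The exponent $\kappa$ cannot be improved for any $d$ and $\sigma$.

\begin{theorem}\label{thm:lower}
For every $\sigma>0$ there is a measure $\mu$ satisfying~\eqref{eq:decay} such that for all $p\ge2$ and $N\ge1$,
$$
\int_{\Tor}|S_d(\vx;N)|^p\,d\mu(\vx)\gg N^{p/2}+N^{p-\kappa}.
$$
\end{theorem}

In particular, the bound in~\eqref{eq:CS} fails for every $\sigma<1/d$.

\begin{example}\label{ex:sphere}
Let $\sigma=(d-1)/2$, as for the sphere. Then $2\kappa=\rf{3d^2/4}-1$. For every $d\ne4$, every measure with this decay and all weights $a_n=n^{o(1)}$ we have
$$
\int_{\Tor}|S_{\va,d}(\vx;N)|^p\,d\mu(\vx)\le N^{p/2+o(1)},\qquad 0<p\le\rf{3d^2/4}-1 .
$$
\end{example}

Indeed, $\kappa$ is an integer unless $4\mid d$, and case~(i) applies for $d\ge9$. The degree $d=8$ is treated at the end of Section~\ref{sec:real}. For $d=4$ we obtain $p\le10$ in place of $p\le11$.

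\subsection{Bounds without loss}

For $\sigma\le 1$, the shape of~\eqref{eq:main} suggests that square root cancellation in $L^p(\mu)$ is governed by the condition $\sigma\ge p/(2d)$. If no loss is allowed, the correct threshold is a step function of $p$.

\begin{theorem}\label{thm:steps}
Let $0<p\le2d-2$ be a real number.
\begin{itemize}
\item[(i)] If $\sigma\ge\rf{p/2}/d$, then for every $\mu$ satisfying~\eqref{eq:decay} and all complex weights,
$$
\int_{\Tor}|S_{\va,d}(\vx;N)|^p\,d\mu(\vx)\ll\Big(\sum_{n=1}^N|a_n|^2\Big)^{p/2}.
$$
\item[(ii)] If $0<\sigma<\rf{p/2}/d$, then there are a measure $\mu$ satisfying~\eqref{eq:decay} and weights with $|a_n|=1$ such that
$$
\limsup_{N\to\infty}N^{-p/2}\int_{\Tor}|S_{\va,d}(\vx;N)|^p\,d\mu(\vx)=\infty .
$$
\end{itemize}
\end{theorem}

So for bounded weights the right hand side of~\eqref{eq:CS} can be replaced by $O(N)$, even at the endpoint $\sigma=1/d$. For $d\ge3$, the bound $O(N^{p/2})$ is false for every $p>2$ as long as $\sigma<2/d$, and at $\sigma=2/d$ it becomes true for all $p\le4$.

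Theorem~\ref{thm:steps} also sharpens the almost everywhere bound $N^{1/2+o(1)}$ of~\cite{ChSh}.

\begin{cor}\label{cor:ae}
Let $\mu$ satisfy~\eqref{eq:decay} with $\sigma\ge r/d$ for an integer $2\le r\le d-1$, and let $\va$ be bounded. Then for every $\varepsilon>0$ and $\mu$-almost all $\vx$,
$$
S_{\va,d}(\vx;N)=o\big(N^{1/2}(\log N)^{1/(2r)+\varepsilon}\big),\qquad N\to\infty .
$$
\end{cor}

\begin{remark}
In~\cite{ChSh} the measure lives on $[0,1)^d$ and~\eqref{eq:decay} is assumed for all $\bxi\in\R^d$. Our upper bounds apply to such measures. To bring our examples to this form, split $\mu$ by a finite smooth partition of unity into pieces of small diameter, and translate each piece into the interior of $[0,1)^d$. A smooth cutoff turns decay on $\Z^d$ into decay on $\R^d$, and a translation only multiplies the weights by numbers of modulus one.
\end{remark}

\section{Preliminaries}

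\subsection{Kernels and even moments}

For $\vn\in\Z^{2r}$ put
$$
\bxi(\vn)=\sum_{i=1}^r\big(\bgamma(n_i)-\bgamma(n_{r+i})\big),\qquad a_\vn=a_{n_1}\cdots a_{n_{2r}} .
$$
We call $(n_1,\ldots,n_r)$ and $(n_{r+1},\ldots,n_{2r})$ the two \emph{halves} of $\vn$. For any finite positive measure $\nu$, expanding the power gives
\begin{equation}\label{eq:expand}
\int|S_\va|^{2r}d\nu\le\sum_\vn|a_\vn|\,|\widehat\nu(\bxi(\vn))|,
\end{equation}
with equality if $\va$ and $\widehat\nu$ are non-negative.

For real $H>0$ let $\Phi_H$ be the Fej\'er kernel on $\Tor$, defined by
$$
\widehat{\Phi}_H(\bxi)=\prod_{j=1}^d\max\{0,1-|\xi_j|/H\}.
$$
It is an even probability density, and $\Phi_1=1$. By~\eqref{eq:expand}, with $b_n=|a_n|$,
\begin{equation}\label{eq:count}
\int|S_\va|^{2r}\Phi_H\le\int|S_\vb|^{2r}\Phi_H\le\sum_{|\bxi(\vn)|\le H}b_\vn\le2^d\int|S_\vb|^{2r}\Phi_{2H}.
\end{equation}

We also use the de la Vall\'ee Poussin kernel $V$ with parameters $H_1,\ldots,H_d\ge1$, and its majorant $W$. In terms of the one-dimensional Fej\'er kernels $\phi_H$,
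$$
V(\vx)=\prod_{j=1}^d(2\phi_{2H_j}-\phi_{H_j})(x_j),\qquad W(\vx)=\prod_{j=1}^d(2\phi_{2H_j}+\phi_{H_j})(x_j).
$$
Both are even and have spectrum in the box $|\xi_j|\le2H_j$. Moreover $|V|\le W$, $\int W=3^d$, and $\widehat V=1$ on the box $|\xi_j|\le H_j$. If $f$ has spectrum in the latter box, then $f=f*V$, so H\"older's inequality gives
\begin{equation}\label{eq:smooth}
|f|^p\ll|f|^p*W,\qquad p\ge1 .
\end{equation}

\subsection{Decoupling}

We need the decoupling theorem~\cite[Theorem~1.2]{BDG} in its usual form for exponential sums, which follows by approximating point masses. For $u=1$ it is local $L^2$ orthogonality.

\begin{lemma}\label{lem:BDG}
Fix an integer $u\ge1$ and $\varepsilon>0$, and put $r=s(u)$. Let $P\in\N$ and let $w$ be the probability density on $\R^u$ proportional to $(1+|\vy|/P^u)^{-100u}$. Given complex numbers $c_t$ indexed by a finite subset of $[0,1)$, put $f_J(\vy)=\sum_{t\in J}c_t\e(y_1t+\ldots+y_ut^u)$. Then
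$$
\Big(P^{-u^2}\int_{[0,P^u]^u}|f_{[0,1)}|^{2r}d\vy\Big)^{1/r}\ll P^\varepsilon\sum_J\Big(\int_{\R^u}|f_J|^{2r}w\,d\vy\Big)^{1/r},
$$
where $J$ runs through the intervals $[i/P,(i+1)/P)$, $0\le i<P$.
\end{lemma}

\subsection{Local mean values}

In this section $N\ge2$ is an integer and $c_0=4^{-d}$. Our starting point is that an integer polynomial of small height cannot have many large roots.

\begin{lemma}\label{lem:roots}
Fix integers $r\ge1$ and $0\le k<d$. Let $z\ge N$ and $0<L\le N$. Suppose that the entries of $\vn\in\Z^{2r}$ lie in $[z,z+L)$ and that $|\bxi(\vn)|\le c_0N^k$. Then the numbers $t_i=(n_i-z)/L$ satisfy
$$
\tau_j:=\sum_{i=1}^r\big(t_i^j-t_{r+i}^j\big)\ll L/N,\qquad j=1,\ldots,d-k .
$$
\end{lemma}

\begin{proof}
Consider the polynomials
\begin{align*}
F(T)&=\sum_{i=1}^r\big((n_i-T)^d-(n_{r+i}-T)^d\big)=\sum_{j=1}^d\binom dj\xi_j(\vn)(-T)^{d-j},\\
G(T)&=N^{-d}F(z-NT)=\sum_{j=1}^d\binom dj\tau_j(L/N)^jT^{d-j}.
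\end{align*}
If $F=0$, then all $\tau_j$ vanish. Otherwise $F$ is a non-zero integer polynomial, and the sum of the absolute values of its coefficients is less than $(N/2)^k$. This forces $k\ge1$. The same sum bounds the Mahler measure of $F$, so fewer than $k$ roots of $F$ have modulus at least $N/2$. Hence $G$ has fewer than $k$ roots in the disc $|T|<1/2$, counted with multiplicity.

For polynomials of degree at most $d$ with this property, every coefficient is bounded by a constant times the largest absolute value of the coefficients of $1,T,\ldots,T^{k-1}$. Indeed, otherwise a normalised sequence of such polynomials would converge to a non-zero polynomial divisible by $T^k$, contradicting Hurwitz's theorem. In $G$ these $k$ coefficients correspond to $j>d-k$, so they are $O((L/N)^{d-k+1})$. Therefore $\tau_j\ll(L/N)^{d-k+1-j}\le L/N$ for $j\le d-k$.
\end{proof}

For real $t\ge0$ and $H>0$ define
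$$
A_t(H)=\sup\int|S_\va|^{2t}\Phi_H,
$$
where the supremum is over all $\va$ supported in $[N,2N)$ with $\|\va\|_2\le1$. A translation of $\vx$ can be absorbed in the weights, so for such $\va$ we have
\begin{equation}\label{eq:sup}
|S_\va|^{2t}*\Phi_H(\vx)\le A_t(H),\qquad \vx\in\Tor .
\end{equation}
The next proof applies decoupling at one scale after another, in the manner of Pramanik and Seeger~\cite{PrSe}.

\begin{lemma}\label{lem:integer}
For $k=0,\ldots,d-1$ we have $A_{s(d-k)}(c_0N^k)\le N^{o(1)}$.
\end{lemma}

\begin{proof}
Put $u=d-k$, $r=s(u)$ and $H=c_0N^k$. By~\eqref{eq:count} we may assume that $a_n\ge0$. For an interval $I$ let
$$
M(I)=\int\Big|\sum_{n\in I}a_n\e(\vx\cdot\bgamma(n))\Big|^{2r}\Phi_H(\vx)\,d\vx=\sum_{\vn\in I^{2r}}a_\vn\widehat\Phi_H(\bxi(\vn)).
$$
Fix $0<\eta<1$ and put $P=\rf{N^\eta}$. Let $I=[z,z+L)$ with $z\ge N$ and $L\le c_1NP^{-u}$, where $c_1=c_1(d)>0$ is small. For $J\subseteq I$ set
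$$
f_J(\vx,\vy)=\sum_{n\in J}a_n\e\Big(\vx\cdot\bgamma(n)+\sum_{j=1}^uy_j\Big(\frac{n-z}L\Big)^j\Big).
$$
Let $\vy\in[0,P^u]^u$. By Lemma~\ref{lem:roots}, every $\vn$ which contributes to $M(I)$ satisfies $|y_1\tau_1+\ldots+y_u\tau_u|\le1/6$. Expanding the power and taking real parts, we get
$$
\int|f_I(\vx,\vy)|^{2r}\Phi_H(\vx)\,d\vx\ge M(I)/2 .
$$
In the other direction, for all $\vy\in\R^u$, the first inequality in~\eqref{eq:count} gives
$$
\int|f_J(\vx,\vy)|^{2r}\Phi_H(\vx)\,d\vx\le M(J).
$$
We average the lower bound over $\vy$, apply Lemma~\ref{lem:BDG} for each $\vx$, and use Minkowski's inequality in $L^r(\Phi_H\,d\vx)$ followed by the upper bound. This yields
$$
M(I)^{1/r}\ll P^\eta\sum_JM(J)^{1/r},
$$
where $J$ runs through the partition of $I$ into $P$ equal half-open intervals.

The same inequality applies to each $J$. After $\rf{1/\eta}$ steps every interval contains at most one integer, and so $M(I)^{1/r}\ll P^2\sum_{n\in I}a_n^2$. Since $[N,2N)$ is a disjoint union of $O(P^u)$ admissible intervals $I$, we obtain $M([N,2N))\ll P^{C}$ with $C$ depending only on $d$. As $\eta$ is arbitrary, the lemma follows.
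\end{proof}

Let $\omega_t$ be the function on $[0,d]$ which is linear between consecutive integers and has the values
$$
\omega_t(j)=\max\{0,\,t-s(d-j)\},\qquad j=0,\ldots,d .
$$

\begin{lemma}\label{lem:local}
Fix $t\ge0$. Uniformly over $\beta\in[0,d]$ and $0<H\ll N^\beta$ we have
$$
A_t(H)\le N^{\omega_t(\beta)+o(1)} .
$$
\end{lemma}

\begin{proof}
Write $\beta=k+\theta$ with an integer $0\le k<d$ and $0\le\theta\le1$. Put $u=d-k$ and $r=s(u)$. Let $\vb\ge0$ be supported in $[N,2N)$ with $\|\vb\|_2\le1$. Partition $\R^d$ into cubes $Q$ of side $H_0=c_0N^k/2$, and let $m(Q)$ be the sum of $b_{n_1}\cdots b_{n_r}$ over all tuples with $\bgamma(n_1)+\ldots+\bgamma(n_r)\in Q$.

If $b_\vn\neq0$ and $|\bxi(\vn)|\le H$, then $\xi_j(\vn)\ll N^{\min\{j,\beta\}}$. So the cube of either half of $\vn$ determines the cube of the other half up to $O(N^{u\theta})$ possibilities. Since $2m(Q)m(Q')\le m(Q)^2+m(Q')^2$, we deduce that
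$$
\sum_{|\bxi(\vn)|\le H}b_\vn\ll N^{u\theta}\sum_Qm(Q)^2\le N^{u\theta}\sum_{|\bxi(\vn)|\le H_0}b_\vn .
$$
Now~\eqref{eq:count} and Lemma~\ref{lem:integer} give the first of the bounds
$$
A_{s(u)}(H)\le N^{u\theta+o(1)},\qquad A_{s(u-1)}(H)\le N^{o(1)} .
$$
The second is trivial if $u=1$. Otherwise it is the first with $(k,\theta)$ replaced by $(k+1,0)$.

By H\"older's inequality and the trivial bound $|S_\va|^2\le N$, we obtain the exponent $0$ for $t\le s(u-1)$, the exponent $\theta(t-s(u-1))$ for $s(u-1)\le t\le s(u)$, and the exponent $t-s(u)+u\theta$ for $t\ge s(u)$. In each case this equals $(1-\theta)\omega_t(k)+\theta\omega_t(k+1)$.
\end{proof}

Lemma~\ref{lem:local} is an estimate of the kind conjectured in~\cite{BCS,DeLa}. For non-even $p$ it is important that it holds for every real $t$ at each scale $H$.

\subsection{Separation of power sums}

We say that $\vn\in\N^{2r}$ is \emph{reduced} if its two halves have no entry in common.

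\begin{lemma}\label{lem:sep}
Let $1\le r\le d-1$ and put $c_2=(2d)^{-2d}$. If $\vn\in\N^{2r}$ is reduced and has largest entry $M$, then $|\bxi(\vn)|\gg M^{c_2}$.
\end{lemma}

\begin{proof}
By Newton's identities $\bxi(\vn)\ne\mathbf 0$, so we may assume that $M$ is large. Suppose that $|\bxi(\vn)|\le M^{c_2}$. Put $Y_i=M^{(2d)^{-i}}$. One of the $2r$ intervals $[Y_{i+1},Y_i)$, $0\le i<2r$, contains no entry of $\vn$. Let $Y$ be its right endpoint, and replace all entries less than $Y$ by $0$. For the new tuple, still called $\vn$, the vector $\bxi=\bxi(\vn)$ satisfies $|\bxi|\ll Y^{1/2}$. The two halves remain different multisets, since only one of them contains $M$. Define
$$
D_1(t)=\#\{i\le r:\ n_i>t\}-\#\{i>r:\ n_i>t\}.
$$
This function is integer valued, is supported in $[0,M]$ and has total variation at most $2r$. Hence it changes sign at most $r-1$ times. It is constant on $[0,Y)$, and
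$$
\int_\R D_1(t)t^{l}\,dt=\frac{\xi_{l+1}}{l+1},\qquad 0\le l<d .
$$

\textbf{Case 1.} Suppose that $D_1\ne0$ on $[0,Y)$. Let $t_1,\ldots,t_v\ge Y$ be its points of sign change and let $q(t)=\prod_{l\le v}(1-t/t_l)$. Then $qD_1$ has constant sign, so $|\int_\R qD_1|\gg Y$. But $q$ has bounded coefficients and degree less than $r$, so this integral is $O(Y^{1/2})$, a contradiction.

\textbf{Case 2.} Suppose that $D_1$ is supported in $[Y,M]$. Let $j$ be minimal with $\xi_j\ne0$. Then $j\le r$ by Newton's identities. Put $D_{i+1}(t)=\int_t^\infty D_i$ for $1\le i<j$. By induction, each $D_i$ with $i\le j$ is supported in $[Y,M]$ and
$$
\int_\R D_i(t)t^l\,dt=\frac{l!}{(i+l)!}\,\xi_{i+l},\qquad i+l\le d .
$$
By Rolle's argument, a non-zero function of compact support has fewer sign changes than its derivative. So $D_j$ has $v\le r-j$ points of sign change $t_1,\ldots,t_v\ge Y$. With $q$ defined as before, $qD_j$ has constant sign, and the non-constant coefficients of $q$ are $O(1/Y)$. Therefore
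$$
\Big|\int_\R tq(t)D_j(t)\,dt\Big|\ge Y\Big|\int_\R q(t)D_j(t)\,dt\Big|=Y\Big(\frac{|\xi_j|}{j!}+O(Y^{-1/2})\Big)\gg Y .
$$
Since $j+v+1\le r+1\le d$, the left hand side is $O(Y^{1/2})$. This is again a contradiction.
\end{proof}

\subsection{Tools for the random construction}

The following polynomial gives the exponential distribution a heavy tail without changing its first moments.

\begin{lemma}\label{lem:F}
Let $r\in\N$. There is $c_3=c_3(r)>0$ such that for every integer $R>r$ some real polynomial $F$ of degree $R$ satisfies
$$
F(t)\ge\frac14+\frac{c_3t^R}{(R+r-1)!}\quad(t\ge0),\qquad \int_0^\infty(F(t)-1)t^ie^{-t}dt=0\quad(0\le i<r).
$$
\end{lemma}

\begin{proof}
We work in $L^2([0,\infty),e^{-t}dt)$. Let $L$ be the monic polynomial of degree $r$ orthogonal to all polynomials of smaller degree. Choose $c>0$ such that $F_0=1+cL\ge1/2$ on $[0,\infty)$. Then $F_0(t)\gg(1+t)^r$.

Let $h(t)=t^R/(R+r-1)!$ and let $q$ be its orthogonal projection to the polynomials of degree less than $r$. For $i<r$, the inner product of $h$ with $t^i$ is $(R+i)!/(R+r-1)!\le1$. So the coefficients of $q$ are bounded in terms of $r$ alone, and $c_3|q|\le F_0/2$ on $[0,\infty)$ for some $c_3=c_3(r)>0$. We take $F=F_0+c_3(h-q)$.
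\end{proof}

The hypercontractive inequality for the Poisson semigroup on the circle~\cite{Weis}, applied in each variable, has the following standard consequence.

\begin{lemma}\label{lem:hyper}
Let $a_n$ be independent random variables, uniformly distributed on the unit circle. If $X$ is a polynomial of degree at most $D$ in the $a_n$ and $\overline{a_n}$, and $q\ge2$, then
$(\E|X|^q)^{1/q}\le(q-1)^{D/2}(\E|X|^2)^{1/2}$.
\end{lemma}

\section{Proofs of the results on the critical exponent}

For $j=0,\ldots,d$ put $g(j)=s(d-j)+\sigma j$. Comparing with~\eqref{eq:kappa} term by term, we see that
\begin{equation}\label{eq:min}
\kappa=\min_{0\le j\le d}g(j).
\end{equation}
By a dyadic decomposition, it is enough to prove Theorem~\ref{thm:main} for $S=S_\va$, where $\va$ is supported in $[N,2N)$, $N\ge2$ and $\|\va\|_2=1$.

\subsection{Proof of Theorem~\ref{thm:main}(ii)}

Let $r\ge1$ and $0\le k\le d$ be integers, and fix $C\ge1$. We split $|\bxi(\vn)|$ into dyadic ranges, as in~\cite{ChSh,DeLa}, and use~\eqref{eq:count} and Lemma~\ref{lem:local}. This gives
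\begin{equation}\label{eq:even}
\begin{split}
\sum_{|\bxi(\vn)|\le CN^k}\frac{|a_\vn|}{(1+|\bxi(\vn)|)^{\sigma}}&\le\max_{0\le\beta\le k}N^{\omega_r(\beta)-\sigma\beta+o(1)}\\
&\le\Big(1+\max_{0\le j\le k}N^{r-g(j)}\Big)N^{o(1)},
\end{split}
\end{equation}
because the maximum over $\beta$ is attained at an integer. For $k=d$ and a suitable $C$ the sum includes all $\vn$. So~\eqref{eq:expand} and~\eqref{eq:min} prove~\eqref{eq:main} for $p=2r$. The range $p\le2\fl\kappa$ follows by H\"older's inequality, and the range $p\ge2\rf\kappa$ follows from $|S|^2\le N$.

\subsection{Proof of Theorem~\ref{thm:main}(i)}\label{sec:real}

We may assume that $\kappa\notin\Z$. As above, it suffices to show that $G=|S|^{2\kappa}$ satisfies $\int G\,d\mu\le N^{o(1)}$. We split $\mu$ at a frequency $N^k$. The low frequencies are handled by the next even moment, and the high frequencies by a mean square bound for $\widehat G$.

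The argument works whenever there is an integer $0\le k\le d$ with
\begin{equation}\label{eq:cond}
\begin{aligned}
g(j)&\ge\rf\kappa&&\text{for }0\le j\le k,\\
s(d)-s(d-j)&\le2\sigma j&&\text{for }k\le j\le d .
\end{aligned}
\end{equation}
We verify this at the end. Under~\eqref{eq:cond}, the minimum in~\eqref{eq:min} is attained at some $j>k$, so $2\kappa=2s(d-j)+2\sigma j\ge s(d)$. Hence
$$
t=2\kappa-s(d)\ge0 .
$$

Let $W_0$ be the kernel $W$ with parameters $H_j=(2N)^j$, and let $\nu=\mu*W_0$. This is a non-negative trigonometric polynomial which satisfies~\eqref{eq:decay}, and its frequencies satisfy $\xi_j\ll N^j$. By~\eqref{eq:smooth} we have $\int G\,d\mu\ll\int G\nu$. From now on $V$ and $W$ have the parameters $H_1=\ldots=H_d=N^k$. As $G,\nu\ge0$ and $V\le W$,
\begin{equation}\label{eq:split}
\int G\nu\le\int G\,(\nu*W)+\Big|\int G\,(\nu-\nu*V)\Big| .
\end{equation}

\textbf{Low frequencies.} The function $\nu*W$ is non-negative, satisfies~\eqref{eq:decay} and has spectrum in $|\bxi|\le2N^k$. By~\eqref{eq:expand}, \eqref{eq:even} and the first line of~\eqref{eq:cond},
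$$
\int|S|^{2\rf\kappa}(\nu*W)\le N^{o(1)} .
$$
By H\"older's inequality, the first term on the right of~\eqref{eq:split} is at most $N^{o(1)}$.

\textbf{High frequencies.} The second term is
\begin{equation}\label{eq:high}
\ll\sum_{|\bxi|>N^k}|\widehat G(\bxi)|\,|\widehat\nu(\bxi)| .
\end{equation}
Consider one of the $O(\log N)$ dyadic ranges $H/2<|\bxi|\le H$ which contribute, and write $H\asymp N^\beta$ with $k\le\beta\le d$. It contains $O(N^{\kappa_d(\beta)})$ frequencies of $\nu$. Since $G=|S|^{s(d)}|S|^t$, the Cauchy--Schwarz inequality and~\eqref{eq:sup} give the pointwise bound
$$
(G*\Phi_{2H})^2\le\big(|S|^{2s(d)}*\Phi_{2H}\big)\big(|S|^{2t}*\Phi_{2H}\big)\le A_t(2H)\,\big(|S|^{2s(d)}*\Phi_{2H}\big).
$$
We integrate it over $\Tor$ and use Parseval's identity and Lemma~\ref{lem:local}, obtaining
$$
\sum_{|\bxi|\le H}|\widehat G(\bxi)|^2\ll A_t(2H)A_{s(d)}(1)\le N^{\omega_t(\beta)+o(1)} .
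$$
By the Cauchy--Schwarz inequality, this range contributes at most $N^{\Delta(\beta)/2+o(1)}$ to~\eqref{eq:high}, where
$$
\Delta(\beta)=\kappa_d(\beta)+\omega_t(\beta)-2\sigma\beta .
$$
We claim that $\Delta\le0$ on $[k,d]$. As $\Delta$ is linear between consecutive integers, it suffices to consider integers $j\in[k,d]$, for which $\kappa_d(j)=s(d)-s(d-j)$. If $\omega_t(j)=0$, then $\Delta(j)\le0$ is the second line of~\eqref{eq:cond}. Otherwise $\omega_t(j)=2\kappa-s(d)-s(d-j)$, and $\Delta(j)=2(\kappa-g(j))\le0$ by~\eqref{eq:min}. So~\eqref{eq:high} is at most $N^{o(1)}$, as required.

\textbf{The choice of $k$.} Note that $s(d)-s(d-j)=j(2d+1-j)/2$. If $\sigma\ge d/2$, then~\eqref{eq:cond} holds with $k=0$, because $g(0)=s(d)$ is an integer.

Now let $d/3+1\le\sigma<d/2$, so that $d>6$, and take $k=d-\fl\sigma-2\ge0$. For $j\le k$ we have $g(j)-g(j+1)=d-j-\sigma>1$, so $g(j)>\kappa+1$. For $j\ge k$ we have
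$$
2d+1-j\le d+3+\sigma\le4\sigma .
$$
This proves~\eqref{eq:cond} and completes the proof of Theorem~\ref{thm:main}.

Finally, for $d=8$ and $\sigma=7/2$ we have $\kappa=47/2$ and $g(0)>\ldots>g(4)=24$, and~\eqref{eq:cond} holds with $k=4$. This is the remaining case of Example~\ref{ex:sphere}.

\subsection{Proof of Theorem~\ref{thm:lower}}

Identify $\Tor$ with $[-1/2,1/2)^d$. Let $\psi\ge0$ be a smooth function on $\R^d$, supported in $(-1/2,1/2)^d$ and equal to $1$ on $[-1/4,1/4]^d$. Put
$$
d\mu(\vx)=\Big(1+\sum_{H\text{ dyadic}}H^{d-\sigma}\psi(H\vx)\Big)d\vx .
$$
This measure is finite, and $\widehat\mu(\bxi)=\sum_HH^{-\sigma}\widehat\psi(\bxi/H)\ll|\bxi|^{-\sigma}$ for $\bxi\ne\mathbf 0$. As $p\ge2$, the constant term of the density contributes at least $N^{p/2}$ to the moment.

Choose $k$ with $g(k)=\kappa$ and a dyadic $H$ with $H\le N^k<2H$. On the box
$$
|x_j|\le(10d)^{-1}N^{-\max\{j,k\}},\qquad j=1,\ldots,d,
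$$
we have $\psi(H\vx)=1$ and $|S_d(\vx;N)|\ge N/2$. The box has volume $\gg N^{-kd-s(d-k)}$, so its $\mu$-measure is $\gg N^{-g(k)}$. It therefore contributes $\gg N^{p-\kappa}$.

\section{Proofs of the results without loss}

Throughout the proof of Theorem~\ref{thm:steps} we put $r=\rf{p/2}$, so that $1\le r\le d-1$.

\subsection{Proof of Theorem~\ref{thm:steps}(i)}

By H\"older's inequality we may take $p=2r$. In view of~\eqref{eq:expand}, let $\vb\ge0$ be finitely supported with $\|\vb\|_2=1$. Every $\vn$ arises from a reduced or empty tuple by inserting pairs of equal entries, one in each half. Each such pair leaves $\bxi(\vn)$ unchanged and contributes a factor $O(\|\vb\|_2^2)$ to the sum in~\eqref{eq:expand}. Hence it is enough to prove, for every $1\le r\le d-1$ and $\sigma=r/d$, that
\begin{equation}\label{eq:reduced}
\sum_{\vn\in\N^{2r}\text{ reduced}}b_\vn|\bxi(\vn)|^{-\sigma}\ll1 .
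\end{equation}
By symmetry we may assume that $n_1$ is the largest entry. Let $N\le n_1<2N$ with a dyadic $N\ge2$. We distinguish three ranges of $|\bxi(\vn)|$ and show that each contribution has a bounded sum over $N$.

\textbf{Case 1.} Let $|\bxi(\vn)|\le N^{d-1}$. By Lemma~\ref{lem:sep}, we need only consider dyadic ranges $H/2<|\bxi(\vn)|\le H$ with $H\asymp N^\beta$ and $c_2\le\beta\le d-1$.

The function $\omega_r(j)-\sigma j$ vanishes at $j=0$ and $j=d$. It is negative for $0<j<d$, because $r-s(d-j)\le r-(d-j)<rj/d$. Thus $\omega_r(\beta)\le\sigma\beta$ on $[0,d]$, and $\omega_r(\beta)\le\sigma\beta-\delta$ on $[c_2,d-1]$ for some $\delta=\delta(d)>0$. Let $\vb'$ and $\vb''$ be the restrictions of $\vb$ to $[N,2N)$ and $[1,2N)$. Lemma~\ref{lem:local} gives
$$
\int|S_{\vb'}|^{2r}\Phi_{2H}\le H^\sigma N^{-\delta+o(1)},\qquad\int|S_{\vb''}|^{2r}\Phi_{2H}\le H^\sigma N^{o(1)} .
$$
For the second bound we split $\vb''$ into dyadic blocks $[M,2M)$, and use the trivial estimate $M^r\le H^\sigma$ when $M^d\le H$. As in~\eqref{eq:count}, and then by H\"older's inequality, the dyadic range contributes
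$$
\ll H^{-\sigma}\int|S_{\vb'}|\,|S_{\vb''}|^{2r-1}\Phi_{2H}\le N^{-\delta/(2r)+o(1)} .
$$
There are $O(\log N)$ values of $H$, and the sum over dyadic $N$ converges.

\textbf{Case 2.} Let $N^{d-1}<|\bxi(\vn)|\le N^d/2$. Then some entry of the second half, say $n_{2r}$, satisfies $n_{2r}^d\ge N^d/(2r)$, and so $n_{2r}\ge N/2$. Fix all entries except $n_1$ and $n_{2r}$, and let $H\ge N^{d-1}$. Under the condition $|\xi_d(\vn)|\le H$, each of these two entries determines the other up to $O(HN^{1-d})$ possibilities. We use $2b_{n_1}b_{n_{2r}}\le b_{n_1}^2+b_{n_{2r}}^2$ for them, and $\sum_{n<2N}b_n\ll N^{1/2}$ for each of the other entries. The contribution is
$$
\ll\sum_{\substack{H\le N^d\\ H\text{ dyadic}}}H^{1-\sigma}N^{r-d}\sum_{N/2\le n<2N}b_n^2\ll\sum_{N/2\le n<2N}b_n^2,
$$
since $\sigma=r/d<1$. The sum over $N$ is $O(1)$.

\textbf{Case 3.} Let $|\bxi(\vn)|>N^d/2$. By the Cauchy--Schwarz inequality, the contribution is
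$$
\ll N^{-r}\Big(\sum_{n<2N}b_n\Big)^{2r}\ll N^{-1}\Big(\sum_{n<2N}b_n\Big)^2\ll N^{-1/2}\sum_{n<2N}n^{1/2}b_n^2 .
$$
Again the sum over $N$ is $O(1)$, which proves~\eqref{eq:reduced}.

\subsection{Proof of Theorem~\ref{thm:steps}(ii)}

The model for this result is the failure of Khintchine's inequality under limited independence~\cite{PaSp}, and of tail bounds for distributions of small bias~\cite{DILV}. There one may choose any distribution on $\{-1,1\}^N$, whereas our measure has to live on $\Tor$. We use random weights to make the Weyl sum nearly Gaussian, and take a polynomial in the sum as the density.

\begin{lemma}\label{lem:block}
Let $\sigma<r/d$ and fix $B>0$. For every sufficiently large $N$ there are weights $a_n$, $N\le n<2N$, of modulus one and a trigonometric polynomial $f\ge0$ on $\Tor$ such that
$$
|\widehat f(\bxi)|\le2(1+|\bxi|)^{-\sigma}\quad(\bxi\in\Z^d),\qquad\int|S_\va|^pf\ge BN^{p/2} .
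$$
\end{lemma}

\begin{proof}
Since $p/2>r-1$, we can fix an integer $R>r$ such that
\begin{equation}\label{eq:R}
\frac{c_3\,\Gamma(R+p/2+1)}{3\,(R+r-1)!}\ge B .
\end{equation}
Let $F$ be given by Lemma~\ref{lem:F}, and put $\eta=\min\{1,r-d\sigma\}/3$. Choose the $a_n$ independently and uniformly on the unit circle, and write
$$
z_n=a_n\e(\vx\cdot\bgamma(n)),\qquad Z=N^{-1/2}\sum_{N\le n<2N}z_n=N^{-1/2}S_\va(\vx).
$$
For each $\vx$ the $z_n$ are again independent and uniform, so the monomials $\prod_nz_n^{k_n}$, $k_n\in\Z$, are orthonormal.

\textbf{Expansion of $F(|Z|^2)$.} Let $\cP_m$ be the set of ordered pairs $\pi=(U,U')$ of disjoint $m$-element sets of integers in $[N,2N)$. Put
$$
z_\pi=\prod_{n\in U}z_n\prod_{n\in U'}\overline{z_n},\qquad\bxi(\pi)=\sum_{n\in U}\bgamma(n)-\sum_{n\in U'}\bgamma(n).
$$
The monomials of $|Z|^{2j}$ have $\sum k_n=0$ and $\sum|k_n|=2m\le2j$. Each arises by cancelling $j-m$ pairs $z_n\overline{z_n}$, so its coefficient is $O(N^{-m})$. For $\pi\in\cP_m$, counting the terms in which the cancelled indices are distinct and lie outside $U\cup U'$ shows that the coefficient of $z_\pi$ is
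$$
N^{-m}\Big(\frac{(j!)^2}{(j-m)!}+O(1/N)\Big).
$$
The number of the other monomials with $\sum|k_n|=2m$ is $O(N^{2m-1})$. By linearity,
$$
F(|Z|^2)=\sum_{m=0}^R\lambda_mN^{-m}\sum_{\pi\in\cP_m}z_\pi+E_0,\qquad\lambda_m=\int_0^\infty F^{(m)}(t)t^me^{-t}dt,
$$
where $\E|E_0|^2\ll1/N$. Integrating by parts $m$ times, we see that $\lambda_m$ depends only on the integrals of $F(t)t^ie^{-t}$ with $i\le m$. For $m<r$ these are the same as for the constant polynomial $1$. Hence $\lambda_0=1$ and $\lambda_m=0$ for $0<m<r$.

\textbf{Removal of popular frequencies.} For $r\le m\le R$ let $\rho_m(\bxi)$ be the number of $\pi\in\cP_m$ with $\bxi(\pi)=\bxi$. As $2r\le2d-2\le s(d)$, the bound~\eqref{eq:VMVT} gives
$$
\sum_{\bxi}\rho_m(\bxi)^2\le\int|S_d(\vx;2N)|^{4m}d\vx\le N^{4m-2r+o(1)} .
$$
Call $\pi\in\cP_m$ \emph{good} if $\rho_m(\bxi(\pi))\le N^{2m-2r+2\eta}$. Then all but at most $N^{2m-2\eta+o(1)}$ elements of $\cP_m$ are good. Define
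$$
f=1+\sum_{m=r}^R\lambda_mN^{-m}\sum_{\pi\in\cP_m\text{ good}}z_\pi,\qquad E=F(|Z|^2)-f .
$$
The function $f$ is real, since interchanging $U$ and $U'$ preserves goodness. All frequencies of $f$ and $E$ satisfy $|\bxi|\ll N^d$. By orthonormality, for all $\vx$ and $\bxi$,
\begin{equation}\label{eq:var}
\E|E(\vx)|^2\le N^{-2\eta+o(1)},\qquad\E\big|\widehat{(f-1)}(\bxi)\big|^2\ll N^{-2r+2\eta} .
\end{equation}

\textbf{Decay and positivity.} Both random variables in~\eqref{eq:var} are polynomials of degree at most $2R$ in the $a_n$ and $\overline{a_n}$. Fix $q>2d^2/\eta$. We apply Lemma~\ref{lem:hyper}, Markov's inequality and a union bound over $O(N^{d^2})$ frequencies. With probability tending to $1$,
$$
\max_{\bxi}\big|\widehat{(f-1)}(\bxi)\big|\le N^{-r+3\eta/2}\le N^{-d\sigma-\eta},
$$
which for large $N$ gives the required bound on $\widehat f$. Next, \eqref{eq:smooth} implies $\sup|E|^q\ll N^{d^2}\int|E|^q$. By Lemma~\ref{lem:hyper} and~\eqref{eq:var}, the expectation of this is at most $N^{d^2-q\eta+o(1)}$. So with probability tending to $1$ we have $\sup|E|\le1/4$, and then
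\begin{equation}\label{eq:pos}
f\ge\frac{c_3|Z|^{2R}}{(R+r-1)!}\ge0 .
\end{equation}

\textbf{The $p$th moment.} Let $X=\int|Z|^{p+2R}d\vx$. The distribution of $Z$ does not depend on $\vx$. It converges to the standard complex Gaussian distribution by the central limit theorem, and each of its moments is bounded by Lemma~\ref{lem:hyper}. Hence $\E X\to\Gamma(R+p/2+1)$ and $\E X^2\le\E|Z|^{2p+4R}\ll1$. By the Paley--Zygmund inequality,
$$
X\ge\Gamma(R+p/2+1)/3
$$
with probability bounded away from zero. For large $N$ all three events occur together, and~\eqref{eq:R} and~\eqref{eq:pos} give $\int|Z|^pf\ge B$.
\end{proof}

To finish the proof, apply Lemma~\ref{lem:block} with $B=4^i$ and $N=N_i$ for $i=1,2,\ldots$, where $N_{i+1}\ge2N_i$. This gives polynomials $f_i$ and weights on disjoint intervals $[N_i,2N_i)$. Put $a_n=1$ elsewhere, and let
$$
d\mu(\vx)=\sum_{i\ge1}2^{-i}f_i(\vx)\,d\vx .
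$$
Then $\mu$ satisfies~\eqref{eq:decay}, and
$$
\int|S_{\va,d}(\vx;2N_i-1)-S_{\va,d}(\vx;N_i-1)|^p\,d\mu(\vx)\ge2^iN_i^{p/2} .
$$
So one of these two sums has $p$th moment $\gg2^iN_i^{p/2}$, which proves the theorem.

\subsection{Proof of Corollary~\ref{cor:ae}}

The theorem of Christ and Kiselev~\cite{ChKi} implies that if a linear map $T:\ell^2\to L^q(\mu)$ is bounded and $q>2$, then so is $\va\mapsto\sup_N|T(\va\mathbf 1_{[1,N]})|$. Together with Theorem~\ref{thm:steps}(i), this gives
$$
\int\max_{N\le2^i}|S_{\va,d}(\vx;N)|^{2r}d\mu(\vx)\ll2^{ir}\sup_n|a_n|^{2r} .
$$
So the sets on which the maximum exceeds $2^{i/2}i^{1/(2r)+\varepsilon/2}$ have summable measures. The Borel--Cantelli lemma completes the proof.

\section{Comments}

Theorem~\ref{thm:main} leaves one range open, namely
$$
\sigma<\min\{d/2,\,d/3+1\},\qquad \kappa\notin\Z,\qquad 2\fl\kappa<p<2\rf\kappa .
$$
There H\"older's inequality between the two neighbouring even moments gives~\eqref{eq:main} with an extra factor of at most $N^{\theta(1-\theta)}\le N^{1/4}$, where $\theta$ is the fractional part of $\kappa$. We have not been able to remove this factor unless~\eqref{eq:cond} can be satisfied.

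\begin{question}
Does~\eqref{eq:main} hold for all $\sigma>0$ and all real $p\ge2$?
\end{question}

By Theorem~\ref{thm:steps}(ii), if $\sigma<1-1/d$ and $2\fl\kappa<p\le2\kappa$, then a positive answer must involve an unbounded factor $N^{o(1)}$, even strictly below the critical exponent. On the other hand, our construction cannot give a negative answer, since Weyl sums with random weights are $O(\sqrt{N\log N})$ uniformly on $\Tor$ with high probability.

It would also be of interest to continue Theorem~\ref{thm:steps} beyond $p=2d-2$. The proof of part~(ii) works whenever $2\rf{p/2}\le s(d)$. However, Lemma~\ref{lem:sep} needs $r<d$, and Theorem~\ref{thm:lower} shows that the condition $\sigma\ge\rf{p/2}/d$ is no longer sufficient for even $p>2d$.

\end{document}
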